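\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Multiplicity one in equivariant min-max theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a multiplicity one theorem for the Simon--Smith min-max theory on a closed $3$-manifold with a finite orientation-preserving group action, which need not be free. For every invariant metric and any number of parameters, the width is attained by a minimal surface whose unstable components have multiplicity one and cross the singular locus orthogonally. We also show that, for a generic invariant metric, every equivariant sweepout gives a minimal surface of controlled genus and equivariant index exactly one. An example shows that a stable component can be forced to contain an axis and to have multiplicity two.
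\end{abstract}
\maketitle

\section{Introduction}
The main defect of min-max constructions of minimal surfaces is that they may return a known surface counted several times. Pitts--Rubinstein \cite{PR} proposed running the Simon--Smith construction (see \cite{CD,DP,K2}) on surfaces invariant under a finite group, and announced bounds on the genus and index of the result. Ketover \cite[Theorem 1.3]{K1} proved existence, regularity and the genus bound. His theorem allows arbitrary multiplicities. It also allows \emph{creasing}, in which the sheets of the min-max sequence collapse in pairs onto a surface containing an axis of rotation. In applications these possibilities have to be excluded by hand, for instance with the catenoid estimate \cite{KMN}.

Franz \cite{F1} later proved the upper bound on the equivariant index. The theory was extended to reflections by Franz--Ketover--Schulz \cite{FKS} and to compact Lie groups by Wang--Wang--Zhou \cite{WWZ}. Multiplicity remains possible in all of these results.

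When there is no group, Wang--Zhou \cite{WZ1} proved that unstable components have multiplicity one. They follow Zhou's method \cite{Z} of approximation by surfaces of prescribed mean curvature, and use the regularity theory of Sarnataro--Stryker \cite{SS}. Li--Wang--Yao \cite{LWY} extended this to a class of free actions. T.~Wang \cite{W1,W2} has equivariant multiplicity one theorems in the Almgren--Pitts setting, where the topology of the limit is not tied to that of the sweepout. For non-free actions with topological control, multiplicity one is stated as an expectation in \cite[Section 1.1]{WWZ}. In this paper we prove it for finite groups. The proof does not use prescribed mean curvature, so it also gives a different approach when the group is trivial.

We first fix some notation. Let $(M,g)$ be a closed connected oriented Riemannian $3$-manifold and $G$ a finite group of orientation-preserving isometries. The \emph{singular locus} is the set of points with nontrivial isotropy. It consists of geodesic axes, which may meet at vertices. An invariant closed embedded surface is \emph{$G$-sided} if it has a $G$-invariant unit normal. Such a surface avoids the vertices and meets the axes orthogonally, because the isotropy group of each of its points fixes the normal.

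Fix a $G$-sided surface $\Sigma$, and let $\cX$ be the space of surfaces equivariantly isotopic to $\Sigma$, with the smooth topology. We write $|S|$ for the area of a surface, $|V|$ for the mass of a varifold, and $\|V\|$ for its weight measure. Fix also an integer $k\geq 1$.

\begin{definition}
A \emph{family} is a continuous map $\Phi:X\to\cX$, where $X$ is a locally compact polyhedron of dimension at most $k$. A \emph{deformation} is a homotopy that is stationary outside a compact subset of $X$. The \emph{width} of a set $\Pi$ of families is
\begin{equation}
W=\inf_{\Phi\in\Pi}\,\sup_{x}|\Phi(x)|.
\end{equation}
We call $\Pi$ \emph{admissible} if it is closed under deformations and there is $W_0\in(0,W)$ such that $\{x:|\Phi(x)|\geq W_0\}$ is compact for every $\Phi\in\Pi$. A \emph{min-max sequence} is a sequence of slices $\Phi_j(x_j)$, with $\Phi_j\in\Pi$, such that $\sup|\Phi_j|\to W$ and $|\Phi_j(x_j)|\to W$.
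\end{definition}

\begin{definition}
A \emph{$G$-sweepout} is a family $\{\partial\Omega_t\}_{0<t<1}$, where the $\Omega_t$ are continuously varying invariant regions, $|\partial\Omega_t|\to0$ at both ends, and $\vol\Omega_t$ tends to $0$ at one end and to $\vol M$ at the other.
\end{definition}

The saturation of a $G$-sweepout under equivariant isotopies is admissible with $k=1$, by the isoperimetric inequality. This is the setting of \cite{K1}. (By isotopy extension and smoothing in $t$, it does not matter whether one deforms by homotopies or by smooth ambient isotopies.)

For a connected closed embedded minimal surface $\Gamma$, let $\lambda_1(\Gamma)$ be the first eigenvalue of $-\Delta-|A|^2-\Ric(\nu,\nu)$ on \emph{functions}. We call $\Gamma$ \emph{unstable} if $\lambda_1(\Gamma)<0$ and \emph{stable} otherwise. Thus a one-sided surface is called stable only if its double cover is stable. The equivariant index $\ind_G$ of an invariant minimal surface is the index of the second variation on invariant normal fields. A metric is \emph{bumpy} if no closed immersed minimal surface has a nontrivial Jacobi field. A generic smooth $G$-invariant metric is bumpy \cite[Theorem 2.1]{Wh1}.

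Our main result is the following.

\begin{theorem}\label{main}
Let $g$ be any $G$-invariant metric and $\Pi$ an admissible set of families with at most $k$ parameters. There is a min-max sequence $S_j$ converging to an invariant varifold $V=\sum n_i\Gamma_i$, where the $\Gamma_i$ are disjoint connected closed embedded minimal surfaces and the $n_i$ are positive integers, such that:
\begin{enumerate}[label=\alph*.]
\item $\sum n_i|\Gamma_i|=W$.
\item If $\Gamma_i$ is unstable, then $n_i=1$.
\item If $\Gamma_i$ is unstable, then its orbit $G\Gamma_i$ is $G$-sided. In particular $\Gamma_i$ is two-sided, contains no vertex, and meets every axis orthogonally.
\item $\ind_G(\spt V)\leq k$.
\item For large $j$, equivariant neck-pinches and the removal of components turn $S_j$, up to isotopy, into $n_i$ parallel copies of each orientable $\Gamma_i$ and $n_i/2$ copies of the double cover of each non-orientable one. Hence
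\begin{equation}\label{genus}
\sum_{\text{or.}}n_i\genus(\Gamma_i)+\sum_{\text{non-or.}}\frac{n_i}{2}(\genus(\Gamma_i)-1)\leq\genus(\Sigma).
\end{equation}
A component containing an arc of the singular locus has even multiplicity.
\end{enumerate}
\end{theorem}

Items a and e are the conclusions of \cite{K1}, and d is that of \cite{F1}. What is new is b and c, for a limit which also has the other properties. By b, the bound in d holds with multiplicities counted.

\begin{corollary}\label{ricci}
If $\Ric>0$, then $W$ is the area of a connected $G$-sided embedded minimal surface $\Gamma$, obtained from $\Sigma$ by equivariant surgeries, with $\genus(\Gamma)\leq\genus(\Sigma)$ and $1\leq\ind_G(\Gamma)\leq k$.
\end{corollary}

It is suggested in \cite{K1} that one-parameter sweepouts should produce surfaces of equivariant index one. Corollary \ref{ricci} confirms this in positive Ricci curvature. Without a curvature assumption we prove:

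\begin{theorem}\label{lower}
Let $W$ be the width of the saturation of a $G$-sweepout. There is a sequence $S_j\in\cX$ converging to a varifold $V=\sum n_i\Gamma_i$ as above, with $|V|\leq W$, which satisfies b--e with $k=1$ and has a component with $\lambda_1\leq0$.

If $g$ is bumpy, then exactly one orbit of components is unstable. It is $G$-sided, has multiplicity one, and has equivariant index exactly one.
\end{theorem}

For the trivial group, lower index bounds with genus control were proved for strongly irreducible splittings in \cite{KL,KLS}, and in the absence of stable minimal surfaces in \cite{LW}. Theorem \ref{lower} has neither hypothesis.

\begin{remark}
The word ``unstable'' cannot be removed from b or c. In Section \ref{examples} we give a $\mathbb{Z}_2$-sweepout of a three-sphere for which $V$ must be twice a stable sphere containing the axis. So creasing, of which no instance was known in \cite{K1}, does occur. That metric is not bumpy. For $G$-sweepouts in bumpy metrics we do not decide whether stable components can be forced to have multiplicity, or whether one can take $|V|=W$ in Theorem \ref{lower}.
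\end{remark}

\begin{remark}
In the proofs of b and d, the assumptions that $G$ preserves orientation and that $\Sigma$ is $G$-sided are needed only to quote the regularity and genus bound of Theorem \ref{reg}. The argument therefore applies in any other equivariant setting in which these two facts are available; compare \cite{F2,FKS}.
\end{remark}

Section 2 describes the method. Section \ref{families} recalls the regularity theory and proves a deformation lemma and a compactness lemma. Section \ref{mult} contains the main argument. In Section \ref{completion} we deduce the theorems, and Section \ref{examples} treats two examples.

\section{Main difficulties}
Suppose that the largest slices of a nearly optimal family are close to $n\Gamma$, with $\Gamma$ unstable and $n\geq2$. One would like to lower their area by moving the top sheet up and the bottom sheet down. But varifold closeness does not provide sheets: the slices may be full of necks and slits that vary with the parameter.

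We do not look for the sheets. Instead we make the metric very large on the complement of the slice, inside a ball of radius about $r$ centered on $\Gamma$. This does not change the area of the slice. It does prevent any later deformation of bounded area from merging the sheets in that ball, and we say that they are \emph{pinned}. If the area cannot be pushed below the width, min-max in the new metric gives a smooth minimal surface. Since $\Gamma$ minus finitely many points is still unstable, this surface has a single sheet of multiplicity $n$ away from the ball, and by regularity the multiplicity persists through the ball. The pinned sheets must then be present \emph{in addition}. They cost area of order $r^2$, which is more than is available.

Two further points need care. First, the new metric depends on the slice. We handle this by induction over the skeleta of a fine triangulation, so that each min-max problem uses one smooth invariant metric. No new regularity theory is then needed, even on the singular locus. Second, the new metric may hide a large amount of area in the small ball. This is excluded with Struwe's monotonicity trick \cite{St}.

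The three ingredients are thus:
\begin{enumerate}
\item a deformation lemma that keeps track of areas (Lemma \ref{deform});
\item pinned sheets survive in the limit (Lemma \ref{pin});
\item extra sheets cost area (Lemma \ref{area}).
\end{enumerate}

\section{$G$-equivariant families}\label{families}
In this section the invariant metric is arbitrary. Distances between surfaces and varifolds are measured in Pitts' $\mathbf{F}$-metric.

\subsection{Almost minimizing sequences}
Put $L=3^{2k+1}$. A \emph{$G$-annulus} about $p$ is a set $\{s<\dist(\cdot,Gp)<R\}$ with $0<s<R$.

\begin{definition}
A surface $S\in\cX$ is \emph{$\eps$-almost minimizing} in an invariant open set if no equivariant isotopy $\phi_t$ supported there satisfies
\[
|\phi_t(S)|\leq|S|+\eps/(2L)\ \text{ for all }t,\qquad |\phi_1(S)|\leq|S|-5\eps .
\]
\end{definition}

We use the following regularity theorem from \cite[Sections 4 and 5]{K1}; see also \cite[Chapter 13]{F2} and \cite{WWZ}. The proof of its first part is local, and the value of the ratio between the two tolerances above plays no role.

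\begin{theorem}\label{reg}
Let $U\subset M$ be open and invariant, let $\eps_j\to0$, and let $S_j\in\cX$ converge to a varifold $V$ that is stationary in $U$. Suppose that each $p\in U$ has a radius $r(p)>0$ such that, in each $G$-annulus about $p$ with outer radius less than $r(p)$, the surface $S_j$ is $\eps_j$-almost minimizing for all large $j$. Then in $U$ the varifold $V$ is a smooth embedded minimal surface with integer multiplicities. If $U=M$, then Theorem \ref{main}e holds for a subsequence.
\end{theorem}

A varifold arising in this way with $U=M$ will be called \emph{critical}.

\subsection{Existence of critical varifolds}
The next lemma is a quantitative form of the pull-tight and of the combinatorial argument of Almgren--Pitts \cite{P,CD}.

\begin{lemma}\label{deform}
Let $w>0$ and $\eps_j\downarrow0$. Let $\Phi_j$ be families such that $\sup|\Phi_j|\leq w+\eps_j$ and $\{|\Phi_j|\geq w-4\eps_j\}$ is compact. Given $\eta>0$, for large $j$ one can deform $\Phi_j$ to a family $\Phi_j'$ so that:
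\begin{enumerate}
\item The deformation fixes the slices of area at most $w-4\eps_j$, keeps all areas at most $w+3\eps_j$, and moves no slice by more than $\eta$.
\item If $|\Phi_j'(x_j)|\geq w-\eps_j$ for infinitely many $j$, then $|\Phi_j(x_j)|\geq w-3\eps_j$ for these $j$, and a subsequence of $\Phi_j(x_j)$ converges to a critical varifold of mass $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eps=\eps_j$.

\emph{Step 1: Pulling tight.} Take a dense sequence $Y_i$ of equivariant vector fields. For invariant varifolds $V$ of mass at most $w+1$ put
\[
Y_V=-\sum c_i\,\delta V(Y_i)\,Y_i,\qquad a(V)=\sum c_i\,\delta V(Y_i)^2,
\]
where the $c_i>0$ decay so fast that $V\mapsto Y_V$ is continuous into $C^\infty$. By averaging vector fields over $G$, we see that $a(V)=0$ only if $V$ is stationary. Flowing $V$ along $Y_V$ for time $t\leq1$ changes its mass by at most $-ta(V)+C_1t^2$.

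Let $\xi$ be a cutoff equal to $1$ on $\{|\Phi_j|\geq w-3\eps\}$ and to $0$ on $\{|\Phi_j|\leq w-4\eps\}$. Flow each slice along its own field for time $\xi(x)\sqrt{\eps/C_1}$. This gives a family $\Psi_j$, at distance $o(1)$ from $\Phi_j$, with $|\Psi_j|\leq|\Phi_j|+\eps$. On the compact set $A_j=\{|\Psi_j|\geq w-2\eps\}$ we have $|\Phi_j|\geq w-3\eps$, and so $a(\Phi_j(x))\leq4\sqrt{C_1\eps}$. Hence all limits of slices over $A_j$ are stationary. Fix a small $\rho>0$. By the monotonicity formula, for large $j$ these slices have area at most $C\rho^2$ in every ball of radius $\rho$.

\emph{Step 2: Deforming in annuli.} A \emph{chain} is a set of $L$ concentric $G$-annuli with outer radii at most $\rho$, each inner radius being more than four times the preceding outer radius. Call a slice of $\Psi_j$ over $A_j$ \emph{tight} if it is $\eps$-almost minimizing in at least one annulus of every chain. Let $K$ be the compact set of $x\in A_j$ for which $\Psi_j(x)$ has distance at least $\eps$ from all tight slices.

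Each $x\in K$ has a chain with an area-decreasing isotopy in each of its annuli. On all slices over a neighborhood of $x$, these isotopies raise area by less than $\eps/L$ and finally lower it by more than $4\eps$. Embed a compact polyhedral neighborhood of $K$ in $\mathbb{R}^{2k+1}$, and cover $K$ by slightly enlarged cubes $O_\alpha$ of a fine grid. Each cube meets at most $L-1$ others and inherits a chain with its isotopies. If the grid is fine enough, then over these cubes $|\Phi_j|>w-4\eps$ and the bound $C\rho^2$ still holds, with a larger $C$.

We select one annulus for each cube so that intersecting cubes get disjoint annuli. Among all remaining annuli of the unserved cubes, take one of least outer radius $R$ and give it to its cube. Then delete the annuli meeting it from the chains of the unserved neighboring cubes. In $M/G$ the chosen annulus has diameter at most $2R$, while two remaining annuli of one chain are more than $3R$ apart. So each neighbor loses at most one annulus, and no chain is exhausted.

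Take cutoffs $\xi_\alpha$ supported in $O_\alpha$ such that at each point of $K$ one of them equals $1$. Run the selected isotopies up to the times $\xi_\alpha(x)$, and call the result $\Phi_j'$. At most $L$ isotopies act on a given slice, and their supports are disjoint. So areas rise by less than $\eps$ and slices move by at most $C\rho^2+\eps$. This gives (1) if $\rho$ is small. On $K$ we have $|\Phi_j'|<w+2\eps-4\eps+\eps=w-\eps$, and off $A_j$ we also have $|\Phi_j'|<w-\eps$. Thus the points $x_j$ in (2) lie in $A_j\setminus K$, and $\Phi_j(x_j)$ is at distance $o(1)$ from a tight slice $S_j$.

\emph{Step 3: Limits of tight slices.} Consider the finite unions of orbits of balls from a countable base. Pass to a convergent subsequence such that, in each of these sets, $S_j$ is $\eps_j$-almost minimizing either for all large $j$ or for no large $j$. Suppose that some $p$ had arbitrarily small annuli in which $S_j$ fails to be $\eps_j$-almost minimizing for infinitely many $j$. In slightly larger annuli it would fail for all large $j$. We could form a chain from these, contradicting tightness. So the limit is critical.
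\end{proof}

\subsection{Compactness}
\begin{lemma}\label{compact}
Let $g_j\to g$ smoothly, let $P\subset M$ be finite, and let $r_j\to0$. Let $V_j$ be sums of disjoint smooth closed embedded surfaces with positive integer multiplicities. Suppose that they have bounded mass, satisfy \eqref{genus}, and are $g_j$-minimal outside $B_{r_j}(P)$.

Then a subsequence converges in $M\setminus P$ to $V=\sum n_i\Gamma_i$, where the $\Gamma_i$ are disjoint connected closed embedded minimal surfaces of $(M,g)$. The sets $\spt V_j\cup P$ converge to $\spt V\cup P$ in the Hausdorff sense, and the sheets converge smoothly off a discrete subset of $M\setminus P$. Moreover:
\begin{enumerate}
\item The orientable cover of $\Gamma_i$ has genus at most $2\genus(\Sigma)$.
\item If $\Gamma_i$ is unstable, then $V_j$ has a component of multiplicity $n_i$ which converges to $\Gamma_i$ in the Hausdorff sense, and smoothly with one sheet away from $P$.
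\item If $P=\emptyset$ and $\spt V_j$ has more than one sheet over $\Gamma_i$, then $\lambda_1(\Gamma_i)=0$.
\end{enumerate}
\end{lemma}

Here the orientable cover of an orientable surface means the surface itself.

\begin{proof}
Convergence in $M\setminus P$ is the compactness theorem for embedded minimal surfaces of bounded area and genus \cite{CS,Wh2}, and (3) is its standard complement \cite{CS,Sh}. Item (1) follows by lifting compact subsurfaces of the limit to the sheets.

The limit has finite area, so it is stationary across $P$. It has finitely many ends at a point of $P$, since each end contributes at least $1$ to the density. Its genus is finite, so it has finite topology. It therefore extends smoothly across $P$ by \cite[Proposition 1]{CS}.

For (2), recall that points have zero capacity. So there is a compact connected domain in $\Gamma_i\setminus P$ on which the convergence is smooth and the first Dirichlet eigenvalue is negative. Suppose that $\spt V_j$ had two or more sheets there. The distance between the outermost sheets along the normal lines is a positive function, even if $\Gamma_i$ is one-sided. After normalization it converges, by the Harnack inequality, to a positive solution of the Jacobi equation near this domain. This contradicts the sign of the eigenvalue.

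So there is one sheet, and by Allard's theorem it converges smoothly away from $P$. It belongs to one component of $V_j$, whose multiplicity must be $n_i$. This component is connected and lies near $\spt V\cup P$, so it lies near $\Gamma_i$.
\end{proof}

\section{Multiplicity of unstable components}\label{mult}
In this section $g$ is bumpy. Fix $\Lambda>1$. Let $\cC$ be the set of connected closed embedded minimal surfaces of area at most $\Lambda$ whose orientable cover has genus at most $2\genus(\Sigma)$. This set is finite, since a sequence of distinct members would produce a Jacobi field on the limit or on its double cover. Every component of a critical varifold of mass at most $\Lambda$ belongs to $\cC$, so there are finitely many such varifolds.

Call a critical varifold $V$ \emph{bad} if one of the following holds:
\begin{enumerate}[label=(B\arabic*)]
\item $V$ has an unstable component $\Gamma$ such that either $\Gamma$ has multiplicity at least two or $G\Gamma$ is not $G$-sided;
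\item $\ind_G(\spt V)>k$.
\end{enumerate}
Fix $0<w\leq\Lambda-1$, and let $\cB$ be the set of bad critical varifolds of mass $w$. We will show that they do not obstruct lowering a family.

\begin{proposition}\label{key}
There is $\eta>0$ with the following property. Let $0<\eps<\eta$ and let $\Phi$ be a family with $\sup|\Phi|\leq w+3\eps$. Suppose that $A=\{|\Phi|\geq w-\eps\}$ is compact and that every slice over $A$ is within $\eta$ of $\cB$. Then $\Phi$ can be deformed, inside any given neighborhood of $A$, to a family all of whose slices have area less than $w$.
\end{proposition}

\subsection{Pinning}
On each unstable member of $\cC$ choose a point that lies on no other member. Let $P$ be the union of the orbits of these points. Since $G$ permutes $\cC$, each $p\in P$ lies on exactly one member $\Gamma_p$, and $\Gamma_p$ is unstable.

For small $r>0$, let $D_p\subset\Gamma_p$ be the disk of radius $r$ about $p$. Let $C_p\subset B_{2r}(p)$ be the open cylinder formed by the normal segments of length $2r$ centered on $D_p$. For a surface $S$ and $y\in D_p$, let $N_S(y)$ be the number of points of $S$ on the segment through $y$. Put
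\begin{equation}
J_p(S)=\int_{D_p}(N_S(y)-1)_+\,dy.
\end{equation}
This quantity counts distinct sheets beyond the first, and does not see multiplicity.

\begin{lemma}\label{sheets}
Let $V\in\cB$ satisfy (B1) for a component $\Gamma$, let $p\in P\cap\Gamma$, and fix a small $r$. Then $J_p(S)>r^2$ for all $S\in\cX$ close enough to $V$.
\end{lemma}

\begin{proof}
Let $S_i\to V$ and let $n$ be the multiplicity of $\Gamma$. By the area formula, $\int N_{S_i}\to n|D_p|$. If $n\geq2$, this gives $\liminf J_p(S_i)\geq|D_p|>r^2$.

Suppose that $n=1$, so that $G\Gamma$ is not $G$-sided. Orient $S_i$ by an invariant normal. A subsequence converges to an invariant integral cycle supported in $\spt V$. By the constancy theorem this cycle vanishes near $\Gamma$, since otherwise it would define an invariant normal on $G\Gamma$. Now $S_i\cap C_p$ is the relative boundary of an open set $\Omega_i\subset C_p$, which is unique up to taking the complement. It follows that we may assume $\vol\Omega_i\to0$.

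If a segment crosses $S_i$ exactly once, within distance $r/2$ of $\Gamma$, then it has length at least $r/2$ in $\Omega_i$. Also, the area of $S_i\cap C_p$ at distance at least $r/2$ from $\Gamma$ tends to zero. So the measure of $\{N_{S_i}=1\}$ tends to zero. Since $(N-1)_+\geq N/2$ for integers $N\neq1$, we obtain $\liminf J_p(S_i)\geq|D_p|/2>r^2$.
\end{proof}

Note that the area of $S$ in a metric $(1+f)g$ is $\int_S(1+f)$. When we use such conformal metrics, $|V|$ and $\|V\|$ still refer to $g$.

\begin{lemma}\label{pin}
Let $S\in\cX$ satisfy $J_p(S)>r^2$. There is a smooth invariant function $f\geq0$, compactly supported in $GC_p\setminus S$, with the following property. Suppose that $S_i\to V$, and that each $S_i$ is joined to $S$ by a path in $\cX$ along which the $(1+f)g$-area is at most $\Lambda$. If $\spt V$ is a smooth surface, then $J_p(\spt V)>r^2$.
\end{lemma}

\begin{proof}
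For measurable $\Omega\subset C_p$, let $n_\Omega(y)$ be the essential variation of its characteristic function on the segment through $y$. Put $J(\Omega)=\int(n_\Omega-1)_+$. By Fubini's theorem and Fatou's lemma, $J$ is lower semicontinuous in $L^1$. Let $\Omega$ have relative boundary $S\cap C_p$, so that $J(\Omega)=J_p(S)$. Choose $\kappa>0$ such that $J(\Omega')>r^2$ whenever $\vol(\Omega'\triangle\Omega)\leq\kappa$.

Choose finitely many disjoint closed balls $Q_l\subset C_p\setminus S$ that cover all of $C_p$ except for volume $\kappa/2$. Choose $f$ so that $f\geq R$ on these balls, with $R$ large. Along a path $S_t$ as in the statement, the set $\Omega$ continues to sets $\Omega_t$, bounded by $S_t\cap C_p$ and continuous in $L^1$. We have $|S_t\cap Q_l|\leq\Lambda/R$, so the relative isoperimetric inequality gives
\[
\min\{\vol(Q_l\cap\Omega_t),\vol(Q_l\setminus\Omega_t)\}\leq C(\Lambda/R)^{3/2}.
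\]
One of these two volumes vanishes at $t=0$. If $R$ is large, the same one stays small for all $t$, by continuity. Thus we can fix $R$ so that $\vol(\Omega_t\triangle\Omega)\leq\kappa$ along every such path.

A subsequence of the sets bounded by the $S_i$ converges in $L^1$ to a set $\Omega'$, and $J(\Omega')>r^2$. The characteristic function of $\Omega'$ is locally constant off $\spt V$. Hence $n_{\Omega'}\leq N_{\spt V}$ almost everywhere.
\end{proof}

\subsection{The cost of an extra sheet}
\begin{lemma}\label{area}
Let $r=r_j\to0$. Let $V_j$ and $V$ be as in Lemma \ref{compact}, with $|V_j|\leq\Lambda$ and with $V_j$ minimal for $g$ outside $B_{4r}(P)$. Then for each $p\in P$,
\begin{equation}\label{cost}
|V_j|\geq|V|+\tfrac12J_p(\spt V_j)-o(r^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a component of $V$, with multiplicity $n$. Then $\Gamma\in\cC$. If $\Gamma$ is stable, it misses $P$. The components of $V_j$ near $\Gamma$ then belong to the finite set $\cC$, so $V_j=n\Gamma$ near $\Gamma$ for large $j$.

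Now let $\Gamma$ be unstable, and let $\Gamma^j$ be the component of $V_j$ given by Lemma \ref{compact}(2). The nearest point projection $\pi:\Gamma^j\to\Gamma$ has degree one mod $2$, so it is onto. Let $h_j(y)$ be the largest distance from $\Gamma$ of a point of $\Gamma^j$ over $y$. We claim that
\begin{equation}\label{height}
\int_\Gamma h_j^2=o(r^2).
\end{equation}

Put $\mu_j=\max(r,\sup h_j)$. Over compact subsets of $\Gamma\setminus P$, the surface $\Gamma^j$ is the graph of a normal field $u_j$. Any subsequential limit of $u_j/\mu_j$ is a bounded Jacobi field on $\Gamma\setminus P$. It extends across $P$, and so it vanishes because $g$ is bumpy. Hence $h_j=o(\mu_j)$ locally uniformly on $\Gamma\setminus P$.

About each point of $P\cap\Gamma$ fix a small closed disk $D$, independent of $j$, and a positive function $\varphi$ on $D$ with $(\Delta+|A|^2+\Ric(\nu,\nu))\varphi<0$. For small $t\neq0$, the mean curvature vector of the graph of $t\varphi$ points strictly toward $\Gamma$. By the maximum principle, the function $\dist(\cdot,\Gamma)/(\varphi\circ\pi)$ on $\Gamma^j\cap\pi^{-1}(D)$ attains its maximum over $\partial D$ or in $\overline{B_{4r}(P)}$. Therefore $\mu_j\leq Cr+o(\mu_j)$, that is, $\mu_j=O(r)$. Dominated convergence now gives \eqref{height}.

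Since $\Gamma$ is minimal, the Jacobian of $\pi$ on any $2$-plane at distance $s$ from $\Gamma$ is at most $1+Cs^2$. Over each $y\in\Gamma$ there is a point of $\Gamma^j$, which has multiplicity $n$. If $p\in\Gamma$ and $y\in D_p$, there are also at least $N_{\spt V_j}(y)-1$ other points of $\spt V_j$ over $y$ within distance $r$ of $\Gamma$. By the area formula, the mass of $V_j$ near $\Gamma$ is at least
\[
n\int_\Gamma(1-Ch_j^2)+(1-Cr^2)J_p(\spt V_j),
\]
where the last term is omitted if $p\notin\Gamma$.

Finally, if $p\notin\spt V$, then $C_p$ is away from all components of $V$ and carries mass at least $(1-Cr^2)J_p(\spt V_j)$. Adding these estimates gives \eqref{cost}.
\end{proof}

Let $0\leq\chi\leq1$ be an invariant cutoff that equals $1$ on $B_{3r}(P)$, is supported in $B_{4r}(P)$, and satisfies $|\nabla\chi|\leq2/r$.

\begin{lemma}\label{none}
The following holds for all sufficiently small $r$. Let $\gamma=(1+\lambda\chi)(1+f)g$, where $0\leq\lambda\leq r$ and $f\geq0$ is smooth, invariant and supported in $\bigcup_pC_p$. Let $V'$ be critical for $\gamma$, with $\gamma$-mass in $[w,w+r^3]$, and suppose that
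\begin{equation}\label{small}
\int\chi(1+f)\,d\|V'\|\leq32r.
\end{equation}
Then $J_p(\spt V')\leq r^2$ for all $p\in P$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $V_j$ with $r=r_j\to0$. Let $V$ be their limit from Lemma \ref{compact}. If $|V|=w$, then \eqref{cost} and $|V_j|\leq w+r^3$ give $J_p(\spt V_j)=o(r^2)$, a contradiction. So it suffices to show that no $\gamma$-mass concentrates at $P$.

By \eqref{small}, the $\gamma$-mass in $B_{3r}(P)$ tends to zero. Outside $B_{2r}(P)$ we have $\gamma=(1+\lambda\chi)g$ and $|\nabla(\lambda\chi)|\leq2$, so the $g$-mean curvature of $V_j$ is uniformly bounded there. Let $d=\dist(\cdot,P)$ and fix a small $s$. Apply the first variation formula to $h(d)\zeta(d/s)\,d\,\nabla d$, where $h$ increases from $0$ to $1$ on $[2r,3r]$ and $\zeta$ decreases from $1$ to $0$ on $[1,2]$. The term containing $h'$ is nonnegative, and the tangential divergence of $d\,\nabla d$ is $2+O(d^2)$. Hence
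\[
\|V_j\|(\{3r\leq d\leq s\})\leq C\|V_j\|(\{s\leq d\leq2s\}).
\]
The upper limit of the right side is $O(s^2)$. Letting $s\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
If $\eta$ is small, $A$ splits into disjoint compact sets $A_V$, one for each $V\in\cB$, whose slices are within $\eta$ of $V$. We treat them separately. Let $K$ be a small compact polyhedral neighborhood of $A_V$, disjoint from those of the other pieces, whose slices are within $2\eta$ of $V$.

\medskip\noindent\emph{Step 1: Large index.}
Suppose that $V$ satisfies (B2). We use the idea of Marques--Neves \cite{MN}, as does \cite{F1}. Choose equivariant fields $Y_0,\dots,Y_k$ on whose span the second variation of $V$ is negative definite. For $v\in\mathbb{R}^{k+1}$ let $F_v$ be the time-one flow of $\sum v_iY_i$. There are $a,c>0$ such that, for all $S$ near $V$, the function $v\mapsto|F_v(S)|$ has Hessian at most $-2c$ on $\{|v|\leq2a\}$. It has there a unique critical point $m(S)$, which depends continuously on $S$.

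Since $\dim K\leq k$, we can approximate $m\circ\Phi$ by a piecewise linear map that omits $0$. Taking the difference, we get an arbitrarily small continuous $v:K\to\mathbb{R}^{k+1}$ with $v(x)\neq m(\Phi(x))$ for all $x$. Let $e(x)$ be the unit vector in the direction of $v(x)-m(\Phi(x))$. Let $\xi$ be a cutoff that equals $1$ on $A_V$ and is supported in the interior of $K$. By concavity,
\[
|F_{\xi(v+ae)}(\Phi(x))|\leq|\Phi(x)|-ca^2\xi^2+C|v|.
\]
This is less than $w$ on $K$ if $3\eta<ca^2$ and $v$ is small. It gives the required deformation.

\medskip\noindent\emph{Step 2: A metric for each simplex.}
From now on $V$ satisfies (B1). Fix $r<1/(k+1)$ so small that Lemmas \ref{sheets} and \ref{none} apply and $(k+1)\int\chi\,d\|V\|<r$. This is possible because the integral is $O(r^2)$. Take $\eta<r^3/4$ so small that every $S\in\cX$ within $2\eta$ of $V$ satisfies
\begin{equation}\label{near}
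J_p(S)>r^2,\qquad (k+1)\int_S\chi<r,
\end{equation}
with $p$ as in Lemma \ref{sheets}. Put $b=w+4\eps$ and $\ell=\eps/r$. Then $b\leq w+r^3$ and $(k+1)\ell\leq r$.

For $y\in K$ let $f_y$ be the function given by Lemma \ref{pin} for $\Phi(y)$. It vanishes on $\Phi(x)$ for all $x$ in a path-connected neighborhood $O_y$ of $y$ in $K$. Triangulate $K$ so finely that each closed simplex $\tau$ lies in some $O_{y(\tau)}$, and so that no simplex meets both $A_V$ and the frontier of $K$. For an $m$-simplex $\sigma$ put
\[
f_\sigma=\sum_{\tau\supseteq\sigma}f_{y(\tau)},\qquad
\gamma_\sigma^\lambda=(1+\lambda\chi)(1+f_\sigma)g,\qquad
\gamma_\sigma=\gamma_\sigma^{\lambda_\sigma},
\]
where $\lambda_\sigma=(k-m)\ell$. These metrics have two properties:
\begin{enumerate}[label=(\roman*)]
\item If $\sigma'$ is a proper face of $\sigma$, then $\gamma_{\sigma'}\geq\gamma_\sigma^{\lambda_\sigma+\ell}\geq\gamma_\sigma\geq g$.
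\item For $x\in\sigma$, the $\gamma_\sigma^{\lambda_\sigma+\ell}$-area of $\Phi(x)$ is less than $|\Phi(x)|+\eps$.
\end{enumerate}
The second follows from \eqref{near}, since $f_\sigma$ vanishes on $\Phi(x)$.

By induction over the skeleta we will construct $H:K\times[0,1]\to\cX$, with $H(\cdot,0)=\Phi$, such that for every simplex $\sigma$ and every $x\in\sigma$,
\begin{equation}\label{induct}
|H(x,t)|_{\gamma_\sigma}<b\ \text{ for all }t,\qquad|H(x,1)|_{\gamma_\sigma}<w.
\end{equation}
On simplices disjoint from $A_V$ we take $H$ constant in $t$, which satisfies \eqref{induct} by (ii). Thus $H$ will extend to a deformation of $\Phi$. Since $\gamma_\sigma\geq g$, this will prove the proposition.

\medskip\noindent\emph{Step 3: The inductive step.}
Let $\sigma$ be a simplex meeting $A_V$, and suppose that $H$ is defined over $\partial\sigma$. Then $H$ is given on the disk $E=(\sigma\times\{0\})\cup(\partial\sigma\times[0,1])$, which is a point if $\sigma$ is a vertex. By (i) and (ii), its $\gamma_\sigma^{\lambda_\sigma+\ell}$-areas are less than $b$ on $E$ and less than $w$ on $\partial E$.

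Let $\mathcal{H}$ be the set of maps $E\to\cX$ that are homotopic to $H|_E$, relative to $\partial E$, through surfaces of $\gamma_\sigma$-area less than $b$. (Homotopy classes with a mass bound are also used in \cite{CL}.) For $\lambda_\sigma\leq\lambda\leq\lambda_\sigma+\ell$ put
\[
\omega(\lambda)=\inf_{\Psi\in\mathcal{H}}\max_E|\Psi|_{\gamma_\sigma^\lambda}.
\]
This function is continuous, nondecreasing and less than $b$. If $\omega(\lambda_\sigma)<w$, then a homotopy from $H|_E$ to a map with $\gamma_\sigma$-areas below $w$ fills in the prism $\sigma\times[0,1]$, and \eqref{induct} holds.

Suppose instead that $\omega(\lambda_\sigma)\geq w$. Then $\omega$ increases by less than $4\eps=4r\ell$ over its interval. So $\omega(\lambda)-4r\lambda$ attains its maximum at some $\lambda_*<\lambda_\sigma+\ell$. Put $\gamma=\gamma_\sigma^{\lambda_*}$ and $w_*=\omega(\lambda_*)\in[w,b)$. Let $t_j\downarrow0$ and $\eps_j=8rt_j$. Since $\omega(\lambda_*+t_j)\leq w_*+4rt_j$, there are $\Psi_j\in\mathcal{H}$ all of whose slices $S$ satisfy
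\[
|S|_\gamma+t_j\int_S\chi(1+f_\sigma)\leq w_*+\eps_j.
\]
In particular, for these slices,
\begin{equation}\label{struwe}
|S|_\gamma\geq w_*-3\eps_j\quad\Longrightarrow\quad\int_S\chi(1+f_\sigma)\leq32r.
\end{equation}

Apply Lemma \ref{deform} to $\Psi_j$ in the metric $\gamma$, at the level $w_*$. For large $j$ the deformation fixes $\partial E$ and keeps $\gamma$-areas below $b$. So the deformed map lies in $\mathcal{H}$, and it has a slice of $\gamma$-area at least $w_*$. By Lemma \ref{deform}(2) and \eqref{struwe}, some slices of the $\Psi_j$ converge to a $\gamma$-critical varifold $V'$ which has $\gamma$-mass $w_*$ and satisfies \eqref{small}. Lemma \ref{none} gives $J_p(\spt V')\leq r^2$.

On the other hand, $\gamma_\sigma\geq(1+f_{y(\sigma)})g$, and $E$ and $O_{y(\sigma)}$ are path-connected. So every slice of $\Psi_j$ is joined to $\Phi(y(\sigma))$ through surfaces of $(1+f_{y(\sigma)})g$-area less than $b\leq\Lambda$. Lemma \ref{pin} gives $J_p(\spt V')>r^2$. This contradiction completes the induction. \qed

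\section{Completion of the proofs}\label{completion}
\subsection{Proof of Theorem \ref{main} and Corollary \ref{ricci}}\label{approx}
First let $g$ be bumpy, and take $w=W$ and $\Lambda=W+1$. Let $\eta$ be given by Proposition \ref{key}. Choose $\Phi_j\in\Pi$ with $\sup|\Phi_j|\leq W+\eps_j$, where $\eps_j\downarrow0$, and apply Lemma \ref{deform} with $\eta/2$.

Suppose that every critical varifold of mass $W$ which is a limit of slices of the $\Phi_j$ is bad. Then for large $j$, all slices of $\Phi_j'$ of area at least $W-\eps_j$ are within $\eta$ of $\cB$. Proposition \ref{key} gives a family in $\Pi$ with all areas below $W$. Its supremum is attained, by admissibility, and this contradicts the definition of $W$. So some min-max sequence converges to a critical varifold that is not bad. We may take it to be the almost minimizing sequence of Lemma \ref{deform}, and then a--e hold.

For general $g$, take bumpy invariant metrics $g_j\to g$. For large $j$ the set $\Pi$ is admissible for $g_j$, and the widths tend to $W$. Let $V_j$ be the varifolds just obtained, and let $V$ be their limit from Lemma \ref{compact} with $P=\emptyset$. A diagonal sequence is a min-max sequence converging to $V$, which gives a.

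By Lemma \ref{compact}(2), an unstable component of $V$ is a smooth limit of components of $V_j$ with the same multiplicity. These are unstable for large $j$, so b and c follow. Only unstable components contribute to $\ind_G$, and $\ind_G$ is lower semicontinuous under smooth convergence. This gives d.

For e, consider the parallel copies provided by e for $V_j$. Take them so close to $\spt V_j$ that they still converge smoothly to $V$ off a finite invariant set. If $\Gamma_i$ contains an axis, the half-turn about that axis reverses the order of the nearby sheets. It preserves none of them, since a preserved sheet would contain the axis. So $n_i$ is even. The sheets cut small spheres about the exceptional points in parallel circles. Pinch along these circles, innermost first, treating them in symmetric pairs where the isotropy group reverses their order. Then discard the components inside the spheres. What remains is an orientable embedded $n_i$-sheeted cover of each $\Gamma_i$. This proves e, and Theorem \ref{main}.

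If $\Ric>0$, every component is unstable, and there is only one by Frankel's theorem. On a $G$-sided unstable surface, the positive first eigenfunction times the invariant normal is an invariant field. So $\ind_G\geq1$, which proves Corollary \ref{ricci}. \qed

\subsection{The lower index bound: Proof of Theorem \ref{lower}}
Let $g$ be bumpy, and take $k=1$ and $\Lambda=W+1$. We look for the lowest mountain pass between regions whose boundaries are close to stable surfaces. By a \emph{region} we mean an invariant region with boundary in $\cX$.

Let $\mathcal{T}$ be the finite set of invariant unions of disjoint stable members of $\cC$, including the empty union. Every component of $T\in\mathcal{T}$ has $\lambda_1>0$. Near $T$ put $t=\dist(\cdot,T)/(\varphi\circ\pi)$, where $\varphi$ is invariant and is a positive first eigenfunction on each component. The level sets of $t$ have mean curvature at least $ct$, pointing toward $T$. Let $\psi=t^m$ with $m$ even. On a plane making angle $\theta$ with a level set, the trace of $\nabla^2\psi$ is at least
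\[
mt^{m-1}\bigl(ct-C\sin\theta+c(m-1)t^{-1}\sin^2\theta\bigr).
\]
For large $m$ this is nonnegative. So near $T$ the flow of $-\nabla\psi$ does not increase the area of any surface (compare \cite{MN}). Put $N_i=N_i(T)=\{\psi<(i+1)a\}$ for $0\leq i\leq3$, with $a>0$ small.

Let $\mathcal{D}$ be the finite collection of unions of components of $M\setminus T$, for $T\in\mathcal{T}$, taken modulo null sets. Let $3\kappa$ be the least $L^1$ distance between distinct elements of $\mathcal{D}$. Choose $a$ so that each $N_3(T)$ has volume less than $\kappa/2$ and contains no unstable member of $\cC$. By the relative isoperimetric inequality and the monotonicity formula, there is $\alpha>0$ such that for each $T\in\mathcal{T}$:
\begin{enumerate}[label=(\roman*)]
\item A region with $|\partial\Omega\setminus N_3|\leq2\alpha$ is within $\kappa$ of a unique element of $\mathcal{D}$, which we call its \emph{label}.
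\item A properly embedded minimal surface in $M\setminus\overline{N_1}$ that meets $M\setminus N_2$ has area greater than $2\alpha$.
\end{enumerate}
The label is constant along any path of regions on which it is defined.

Choose continuous functions $0\leq\rho_T\leq1$ that vanish on $N_0(T)$ and equal $1$ outside $N_1(T)$. Put
\[
q(V)=\min_{T\in\mathcal{T}}\int\rho_T\,d\|V\|.
\]
This is a continuous function of $V$, and regions with $q(\partial\Omega)\leq\alpha$ have labels. A critical varifold of mass at most $\Lambda$ has $q=0$ if all its components are stable, and $q>2\alpha$ otherwise.

The next lemma is an equivariant form of the removal of ``thin hair'' in \cite{KL}.

\begin{lemma}\label{hair}
Let $q(\partial\Omega)\leq\alpha$ and $0<\delta<\alpha$. Then $\Omega$ can be joined, through regions of boundary area at most $|\partial\Omega|+\delta$, to a region $\Omega'$ with the same label and with $q(\partial\Omega')\leq\delta$.
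\end{lemma}

\begin{proof}
Choose $T$ with $|\partial\Omega\setminus N_1|\leq\alpha$, and put $U=M\setminus\overline{N_1}$. Consider the surfaces reached from $\partial\Omega$ by equivariant isotopies that are supported in $U$ and keep the area below $|\partial\Omega|+\delta$. Let $S_i$ be a convergent minimizing sequence for area among them, with $|S_i|\leq|\partial\Omega|$. Its limit is stationary in $U$, and $S_i$ is $\eps_i$-almost minimizing in $U$ for some $\eps_i\to0$. By Theorem \ref{reg} the limit is a smooth minimal surface in $U$, where its mass is at most $\alpha$. So (ii) gives $|S_i\setminus N_2|\to0$.

Now flow along $-\nabla\psi$, cut off in $N_3\setminus N_2$, for a fixed time that carries $N_2$ into $N_0$. The area of $S_i\cap N_2$ does not increase, and the area of the rest stays $o(1)$. For large $i$ this gives the required path. The area outside $N_3$ is at most $2\alpha$ throughout, so the label does not change.
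\end{proof}

Call a path of regions a \emph{crossing} if its two ends have $q\leq\alpha$ and have different labels. Let $w$ be the infimum, over all crossings, of the largest boundary area. A truncated sweepout is a crossing with labels $\emptyset$ and $M$, so $w\leq W$. Every crossing has $q>\alpha$ somewhere, so $w\geq\alpha$.

We claim that some critical varifold of mass $w$ has an unstable component and is not bad. Suppose not. By Lemma \ref{hair} there are crossings $\Phi_j$ with $\sup|\Phi_j|\leq w+\eps_j$, where $\eps_j\downarrow0$, and with $q\to0$ at both ends. Apply Lemma \ref{deform} on $[0,1]$, allowing the ends to move. Use a constant $\eta$ that is less than half the one in Proposition \ref{key}, and so small that a move of $2\eta$ changes $q$ by less than $\alpha/2$.

For large $j$ the ends keep $q<\alpha$ during the deformation, so $\Phi_j'$ is still a crossing. Each slice of $\Phi_j'$ of area at least $w-\eps_j$ is within $2\eta$ of a critical varifold of mass $w$. So such a slice either has $q<\alpha$, or has $q>\alpha$ and is within $2\eta$ of $\cB$.

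Let $t_0$ be the last time at which $q\leq\alpha$ and the label is the initial one. Let $t_1$ be the first later time at which $q\leq\alpha$. Then $\Phi_j'|_{[t_0,t_1]}$ is a crossing, with $q=\alpha$ at its ends and $q>\alpha$ in between. Hence its ends have area below $w-\eps_j$, and all its slices of area at least $w-\eps_j$ are within $2\eta$ of $\cB$. Proposition \ref{key} gives a path with the same ends and all areas below $w$. This contradicts the definition of $w$ and proves the claim.

Let $V$ be given by the claim. Each orbit of unstable components is $G$-sided, so it contributes at least $1$ to $\ind_G$. Since $\ind_G(\spt V)\leq1$, there is exactly one such orbit, and its equivariant index is one. This proves the theorem for bumpy metrics.

For general $g$, approximate as in Section \ref{approx}. Unstable components of the $V_j$ converge into some component $\Gamma$ of the limit. If $\spt V_j$ has one sheet over $\Gamma$, the convergence is smooth and $\lambda_1(\Gamma)\leq0$. Otherwise $\lambda_1(\Gamma)=0$ by Lemma \ref{compact}(3). \qed

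\section{Minimal surfaces in three-spheres}\label{examples}
\subsection{The round sphere}
Let $G\subset SO(4)$ be a finite group with no common fixed point in $\mathbb{S}^3$. No great sphere is $G$-sided, since $G$ would fix its poles. Minimal two-spheres in $\mathbb{S}^3$ are great spheres \cite{A}. So by Corollary \ref{ricci}, every $G$-sweepout has its width attained, with multiplicity one, by a minimal surface of positive genus and equivariant index one. For the groups $\mathbb{Z}_{n+1}\times\mathbb{Z}_{m+1}$, this disposes of the doubled great sphere that \cite[Section 6.2]{K1} leaves open when $m=1$. No estimate on the areas in the sweepout is needed.

\subsection{An example of creasing}
We use the type of metric with which Wang--Zhou \cite{WZ2} produced multiplicity two for the second Almgren--Pitts width. Let
\[
M_a=\{(y,z)\in\mathbb{R}^3\times\mathbb{R}:|y|^2+(z/a)^4=1\},
\]
and let $G=\mathbb{Z}_2$ act by $(y_1,y_2,y_3,z)\mapsto(y_1,y_2,-y_3,-z)$. The sphere $\Gamma=\{z=0\}$ is totally geodesic, has area $4\pi$ and $\lambda_1=0$, and contains the singular circle.

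\begin{proposition}
For large $a$ there is a $G$-sweepout of $M_a$ by spheres for which the only varifold satisfying items a and e of Theorem \ref{main} is $2\Gamma$.
\end{proposition}

\begin{proof}
Let $s$ be the signed distance from $\Gamma$. Begin with thin invariant neighborhoods of the caps $\Gamma\cap\{y_1\geq c\}$, as $c$ decreases from $1$ almost to $-1$. Continue with the growing slabs $\{|s|\leq u\}$, from which a thin tube about the meridian through $(-1,0,0,0)$ has been removed. Finally shrink the complement to that meridian. After smoothing corners, this is a $G$-sweepout with areas less than $9\pi$.

It suffices to show that $\Gamma$ is the only connected closed minimal surface $S$ with $|S|\leq9\pi$. For then $V=n\Gamma$ with $n\leq2$, and $n$ is even by e. An analysis of this kind is made in \cite{WZ2}; we give a short direct argument.

The level sets of $s$ other than $\Gamma$ have mean curvature vector pointing away from $\Gamma$. So $S$ meets $\Gamma$, by the maximum principle. The monotonicity formula then gives $h:=\max_S|s|\leq C$, where constants are independent of $a$. Suppose that $h>0$. We have $|\Delta_Ss|\leq Ch^3a^{-4}$. Hence the flux $\int_{\{s=t\}}|\nabla^Ss|$ through each regular level is at most $F:=Ch^3a^{-4}$.

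Fix a value $t$ of $s$ on $S$, and let $A(u)=|S\cap\{|s-t|<u\}|$. As long as $A(u)$ is below a fixed constant $A_0$, the isoperimetric inequality for minimal surfaces \cite{HS}, the Cauchy--Schwarz inequality and the coarea formula give $A\leq CFA'$ almost everywhere. By monotonicity, $A(F)\geq cF^2$. So $A(u)\geq A_0$ once $u\geq CF|\log F|$, and in particular for $u=\sqrt F$ when $a$ is large.

The values of $s$ on $S$ fill an interval of length at least $h$, and $|S|\leq9\pi$. Counting disjoint slabs gives $h\leq C\sqrt F\leq Ch^{3/2}a^{-2}$. Since $h\leq C$, this is impossible for large $a$. Thus $h=0$ and $S=\Gamma$.
\end{proof}

\end{document}
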